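\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathscr M}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}

\begin{document}

\title{On birational rigidity of $G$-Fano threefolds of genus five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field, a smooth intersection of three quadrics
in~$\PP^6$ is birational to a conic bundle. We show that over a field of
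characteristic zero it is birationally rigid as soon as none of its rational
points lies on a line; in particular, whenever it has no rational points.
The same is proved for actions of finite groups. In both settings we give
generators and relations for the group of birational automorphisms.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

Fix a field $\Bbbk$ of characteristic zero. As in~\cite{Pr}, the term
\textit{$G$-variety} covers two situations.

(a) \textit{Geometric case}: $\Bbbk=\bar\Bbbk$, and a finite group $G$ acts on the
variety by automorphisms.

(b) \textit{Algebraic case}: $G=\operatorname{Gal}(\bar\Bbbk/\Bbbk)$ acts on the
extension of the variety to~$\bar\Bbbk$. Here fixed points are $\Bbbk$-points, and
equivariant maps are maps defined over~$\Bbbk$.

A \textit{$G$-Mori fiber space} is an equivariant contraction $V\to B$ such that
$\dim B<\dim V$, the variety $V$ is projective, terminal and
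$G\mathbb Q$-factorial, $-K_V$ is relatively ample, and the relative invariant
Picard number is~$1$. The $G$-Fano threefolds of~\cite{Pr} are the Gorenstein
three-dimensional $G$-Mori fiber spaces over a point. They are studied in order to
classify threefolds over non-closed fields, and finite groups of birational
transformations, up to birational equivalence. For this one has to know the
equivariant birational maps between them. A $G$-Fano threefold $X$ is
\textit{$G$-birationally rigid} if every $G$-Mori fiber space $G$-birational to~$X$
is $G$-isomorphic to~$X$.

Consider smooth threefolds of the main series, that is, those with
$\Pic(X_{\bar\Bbbk})=\mathbb Z\cdot K_X$. In genus $2$ and $3$, and for general
threefolds of genus~$4$, rigidity holds already over~$\bar\Bbbk$
(see~\cite{IM},~\cite{IP}). It breaks down in genus~$5$. Such a threefold is an
intersection of three quadrics in~$\PP^6$, and every line on it gives a birational
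map to a conic bundle~\cite{Be}. Our main result says that lines are the only
source of non-rigidity. No generality assumption is made on the threefold or on
the group.

\begin{theorem}
\label{t1.1}
Let $X\subset\PP^6$ be a smooth $G$-Fano threefold of the main series of genus~$5$.
Assume that
\begin{itemize}
\item[$(*)$] no line on $X_{\bar\Bbbk}$ is $G$-invariant or passes through a
$G$-fixed point.
\end{itemize}
Then $X$ is $G$-birationally rigid.
\end{theorem}

\begin{corollary}
\label{c1.2}
Let $X\subset\PP^6$ be a smooth complete intersection of three quadrics.

{\rm(i)} If $X(\Bbbk)=\varnothing$, then $X$ is birationally rigid over~$\Bbbk$.
In particular, $X$ is not birational to a conic bundle or to a del Pezzo
fibration, and any smooth intersection of three quadrics birational to $X$ is
projectively equivalent to it.

{\rm(ii)} Let $\Bbbk=\bar\Bbbk$, and let a finite group $G$ act on $X$ without fixed
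points. Then $X$ is $G$-birationally rigid if and only if it contains no
$G$-invariant line.
\end{corollary}

Thus intersections of three quadrics behave like cubic surfaces in the theorem of
Segre and Manin~\cite{Ma}. Part~(i) applies, for instance, to every real net of
quadrics that has smooth base locus and contains a definite form.
Theorem~\ref{t1.1} also applies to threefolds with rational points.

\begin{example}
\label{e1.3}
Choose a non-zero element $c\in\mathbb F_8$ of trace zero, and regard the Frobenius
automorphism $\sigma$ of $\mathbb F_8$ as an $\mathbb F_2$-linear map. The formula
$$
Q(x,u,v)=v^2+uv+u^2+c\,x\,\sigma(u),\qquad
(x,u,v)\in\mathbb F_2\oplus\mathbb F_8\oplus\mathbb F_8,
$$
defines three quadratic forms in seven variables over~$\mathbb F_2$. If $u\ne0$,
then $Q/u^2$ has trace~$1$. So the only $\mathbb F_2$-point of $\{Q=0\}$ is
$P=(1,0,0)$. The tangent space at $P$ is $\{u=0\}$, and the equations $v^2=0$ have
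no non-zero solution over~$\overline{\mathbb F}_2$. Hence $P$ lies on no line. Lift
the forms to~$\mathbb Z$ so that they vanish at $(1,0,0)$ and define a smooth
threefold~$X$ over~$\mathbb Q$. Reduction modulo~$2$ shows that $(*)$ holds. So $X$
has a rational point and is birationally rigid over~$\mathbb Q$.
\end{example}

We also determine the group $\Bir^G(X)$ of birational self-maps commuting with~$G$.
By a \textit{center} we mean a $G$-invariant curve $Z\subset X$ which is either a
smooth conic, or a pair of skew lines met by exactly two other lines of~$X$ lying
in their span. A center defines a birational involution~$\tau_Z$. For a conic, it
is the deck transformation of the projection from the plane~$\langle Z\rangle$. For
a pair of lines, it acts on the fibers of the elliptic fibration given by the
projection from $\langle Z\rangle\simeq\PP^3$ (see~\S\,\ref{s4}).

\begin{theorem}
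\label{t1.4}
Under the assumptions of Theorem~\ref{t1.1},
$$
\Bir^G(X)=\Bigl(\mathop{\ast}\limits_Z\,\langle\tau_Z\rangle\Bigr)\rtimes\Aut^G(X),
$$
where the free product of groups of order two is taken over the centers $Z$ for
which $\tau_Z$ is not biregular.
\end{theorem}

For example, if $X$ has no closed point of degree at most~$2$, then all birational
automorphisms of $X$ over~$\Bbbk$ are biregular.

We use the method of maximal singularities~\cite{IM},~\cite{Co2}. The closest
earlier result is the theorem of Iskovskikh and Pukhlikov on a general intersection
of a quadric and a cubic~\cite{IP}. Excluding curves by restriction to surfaces,
and untwisting by quadratic and elliptic involutions, are ideas taken
from~\cite{IP},~\cite{CPR},~\cite{CP}. The additional difficulty in genus~$5$ is
that maximal curves may be reducible and may lie in degenerate linear sections.
For equivariant rigidity of other Fano threefolds see~\cite{CS},~\cite{CKM}, and
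for rationality over non-closed fields see~\cite{KP}.

Our results fall short of a complete birational classification in genus~$5$. We do
not treat singular threefolds, nor the case where there is no invariant line but
several lines pass through a fixed point.

After the preliminaries of~\S\,\ref{s2}, we classify maximal singularities
in~\S\,\ref{s3}. The involutions are constructed, and the theorems are proved,
in~\S\,\ref{s4}. Two results on curves of degree at least~$4$, which are needed
in~\S\,\ref{s3}, are postponed to~\S\,\ref{s5}.

\section{Preliminaries}
\label{s2}

We treat the two cases together. All varieties are considered over~$\bar\Bbbk$, and
``invariant'' means $G$-invariant. From now on $X\subset\PP^6$ is a smooth complete
intersection of three quadrics satisfying~$(*)$, and $H=-K_X$ is the hyperplane
class. Thus $H^3=8$ and $\Pic(X)=\mathbb Z\cdot H$. A linear system is
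\textit{mobile} if it has no fixed components.

\begin{theorem}[{\cite[Theorem~4.2]{Co1}, \cite[Chapter~3]{CS}}]
\label{t2.1}
Let $V\to B$ be a $G$-Mori fiber space. There is an invariant very ample linear
system on $V$ with the following property. Let $\chi\colon X\dashrightarrow V$ be a
$G$-birational map, and let $\MM\subset|nH|$ be the proper transform of this system.
If the pair $(X,\frac1n\MM)$ is canonical, then $\chi$ is an isomorphism.
\end{theorem}

\begin{theorem}[{see \cite[\S\,3]{Co2}}]
\label{t2.2}
Let $\MM$ be a mobile linear system on a smooth threefold, and let $Z$ be the image
of a divisor with negative discrepancy with respect to~$\frac1n\MM$. If $Z$ is a
curve, then $\mult_Z\MM>n$. If $Z$ is a point, then $\mult_Z(M_1\cdot M_2)>4n^2$
for general $M_1,M_2\in\MM$.
\end{theorem}

The following facts will be used without reference. Hyperplane sections of $X$ are
reduced and irreducible, so no surface in $X$ lies in a~$\PP^4$. If a plane
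contains a conic of~$X$, then its scheme-theoretic intersection with $X$ is this
conic. Consequently, irreducible curves of degree at most~$3$ on $X$ are smooth and
rational, and lines which meet pairwise have a common point. A line meets a smooth
conic in a scheme of length at most~$1$, and two smooth conics meet in a scheme of
length at most~$2$.

\begin{lemma}
\label{l2.3}
Let $R\ne0$ be an invariant effective $1$-cycle on $X$ of degree at most~$4$. Then
$\deg R\ge2$, and one of the following holds:

{\rm(i)} $R=2B$, where $B$ is a smooth conic or a pair of skew lines;

{\rm(ii)} $R$ is reduced and has multiplicity at most $2$ at every point, and for
every component the lengths of its intersections with the other components add up
to at most~$2$. If $\deg R\le3$, then $R$ is smooth.
\end{lemma}

\begin{proof}
By $(*)$, every orbit of curves has degree at least~$2$, and an orbit of degree~$2$
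is a smooth conic or a pair of skew lines. This gives (i) if $R$ is not reduced. In
an orbit of three lines either no two lines meet, or all three pass through a
point; the latter contradicts~$(*)$. An irreducible quartic with a triple point
would be a plane curve. So only the case of four distinct lines is left.

A point lying on three of the four lines would be unique, hence fixed. So there is
no such point. A line meeting the three others would then be unique, hence
invariant. So there is no such line.
\end{proof}

\begin{lemma}
\label{l2.4}
Let $\Gamma\subset X$ be the base scheme of a linear system, with $\dim\Gamma=1$.
A general member $S$ is smooth outside~$\Gamma$, along the smooth locus
of~$\Gamma$, and at any prescribed finite set of points where $\Gamma$ has embedding
dimension at most~$2$. In particular, $S$ is smooth if $\Gamma$ is reduced with
planar singularities.
\end{lemma}

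\begin{proof}
Outside $\Gamma$ this is Bertini's theorem. The members singular at $P\in\Gamma$
form a subsystem of codimension $3-\dim T_P\Gamma$.
\end{proof}

\section{Maximal singularities}
\label{s3}

Let $\MM\subset|nH|$ be an invariant mobile linear system, and let $M_1,M_2$ be
general members. The effective $1$-cycle $M_1\cdot M_2$ has degree~$8n^2$.

\begin{lemma}
\label{l3.1}
No divisor with negative discrepancy with respect to $(X,\frac1n\MM)$ lies over a
point.
\end{lemma}

\begin{proof}
Otherwise there is an orbit of points at each of which $M_1\cdot M_2$ has
multiplicity greater than~$4n^2$. Suppose that two of them span a line not
contained in~$X$. A general hyperplane through this line contains no component of
$M_1\cdot M_2$, and we get $8n^2>4n^2+4n^2$, which is absurd.

So any two points of the orbit are joined by a line on~$X$. Since $X$ is cut out by
quadrics, it contains the span of the orbit. By $(*)$ this span is a fixed
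point~$P$ lying on no line. Then the projective tangent space at $P$ meets $X$ only
at~$P$. A general hyperplane section singular at $P$ therefore contains no
component of $M_1\cdot M_2$, and $8n^2>2\cdot4n^2$, again a contradiction.
\end{proof}

\begin{defin}
\label{d3.2}
An irreducible curve $C\subset X$ is \textit{maximal} if $\mult_C\MM>n$.
\end{defin}

A maximal curve occurs in $M_1\cdot M_2$ with coefficient greater than~$n^2$. Hence
the union of all maximal curves has degree at most~$7$.

\begin{lemma}
\label{l3.3}
Let $W$ be a union of some maximal curves, not necessarily invariant, and let
$\Lambda=\langle W\rangle$. Let $\delta$ be the number of points outside $\Lambda$
at which a general hyperplane through $\Lambda$ meets the maximal curves.

{\rm(i)} If $W$ is a line, then $\delta\le3$.

{\rm(ii)} If $W$ is a conic, smooth or not, then $\delta\le1$.

{\rm(iii)} If $\dim\Lambda=3$ and $W$ is not a cone, then $\deg W\le3$.

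{\rm(iv)} If $W$ is a twisted cubic, then $X\cap\Lambda$ is the union of $W$ and a
line, and $\delta=0$.

{\rm(v)} If $W$ is a pair of skew lines, then $X\cap\Lambda$ is, as a set, the union
of $W$ and either one line or two disjoint lines, each meeting both components
of~$W$. Moreover, $\delta=0$.
\end{lemma}

We call the additional lines in (v) the \textit{transversals} of~$W$.

\begin{proof}
Put $\Gamma:=X\cap\Lambda$, and let $S$ be a general hyperplane section
through~$\Lambda$. In each case below $S$ is normal and smooth along~$W$. We claim
that then
\begin{equation}
\label{eq3.1}
\vol_S(H-W)>\delta.
\end{equation}
Indeed, $\frac1nM_1|_S$ contains every component of $W$ with coefficient greater
than~$1$. So $(1-\varepsilon)H-W$ is $\mathbb Q$-effective for small
$\varepsilon>0$, and $H-W$ is big. This proves the claim if $\delta=0$. Let
$\delta>0$, and let $N$ be the mobile part of the pull-back of $\MM|_S$ to the
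minimal resolution of~$S$. The fixed curves of $\MM|_S$ lie in~$\Lambda$, because
$S$ is general. Hence $N$ has $\delta$ points of multiplicity greater than~$n$, and
$n^2\vol_S(H-W)\ge N^2>\delta n^2$.

In cases (i) and (ii) we have $\Gamma=W$, the surface $S$ is a smooth K3 surface,
and $H-W$ is nef with square $4$ and $2$, respectively.

Now let $\dim\Lambda=3$. The quadrics containing $X$ cut out on $\Lambda$ a pencil
or a net without fixed components. In the case of a pencil, $\Gamma$ is a complete
intersection of degree~$4$. It has embedding dimension at most $2$ everywhere,
unless both quadrics are singular at one point and $\Gamma$ is a cone. Note also
that if $\Gamma$ is a Cartier divisor on~$S$, then $F:=H-\Gamma$ moves in a base
point free pencil, so that $F$ is nef and $F^2=0$.

(iii) If $\deg W\ge4$, then $W=\Gamma$ is a complete intersection. The surface $S$
is smooth and $\vol_S(H-W)=F^2=0$. This contradicts~\eqref{eq3.1}.

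(iv) Either $\Gamma=W$, or $\Gamma=W+t$ is a complete intersection, where $t$ is a
line. In both cases $S$ is smooth. In the first case the volume is zero. In the
second case $W\cdot t=2$ and $F\cdot t=1$, so
$\vol_S(F+t)=(F+\frac12t)^2=\frac12$.

(v) The quadrics in $\Lambda$ through $W=l_1\cup l_2$ are the forms of bidegree
$(1,1)$ on the variety $l_1\times l_2$ of lines joining $l_1$ and~$l_2$. The forms
coming from $X$ have a finite scheme of common zeros. Its length $s$ is at
most~$2$, and it does not contain two points of one ruling. So $\Gamma$ is $W$, or a
chain of three lines, or a quadrangle, or a complete intersection with cycle $W+2t$.
In the first three cases $S$ is smooth, and every transversal satisfies $t^2=-2$
and $F\cdot t=1$. Thus $\vol_S(H-W)=s/2$.

In the last case $S$ is normal and smooth along $W$ by Lemma~\ref{l2.4}. The twisted
conormal bundle $\mathscr N_{\Gamma/X}^\vee(H)$ is globally generated of rank~$2$, so
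the equation of $S$ defines a nowhere vanishing section of it. Hence $\Gamma$ is
Cartier on~$S$. From $F\cdot H=4$, $F\cdot W=2$ and $F^2=0$ we get $F\cdot t=1$, and
then $t^2=-1$. So $\vol_S(F+2t)=(F+t)^2=1=s/2$.

In all cases \eqref{eq3.1} gives $s>0$ and $\delta=0$.
\end{proof}

\begin{lemma}
\label{l3.4}
There is no invariant union $Z$ of $r\ge3$ maximal lines in which every line meets
the same number $k$ of the others.
\end{lemma}

\begin{proof}
Let $Z=l_1\cup\dots\cup l_r$, and assume first that $k=0$. By Lemma~\ref{l3.3},~(i)
we have $r\le4$. By Lemma~\ref{l3.3},~(v) the line $l_3$ meets
$\langle l_1,l_2\rangle$ but does not lie in it. So it meets exactly one transversal
of $l_1\cup l_2$. In the same way, any three of the lines are met by a unique line
of~$X$. For $r=3$ this line is invariant, contrary to~$(*)$.

For $r=4$ let $t_i$ be the line meeting all $l_j$ with $j\ne i$. If two of the $t_i$
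coincide, then all of them do, and we get an invariant line. Otherwise they are
pairwise disjoint. Then $l_4$ meets $t_1$ and $t_2$ at distinct points, so it lies in
$\langle l_1,l_2,l_3\rangle\simeq\PP^4$. This contradicts Proposition~\ref{p5.1}.

Now let $k\ge1$, and consider the incidence graph of~$Z$. It is not complete, since
otherwise the lines pass through a fixed point. By Lemma~\ref{l3.3},~(iii) it has no
induced cycle of length~$4$. By Lemma~\ref{l3.3},~(ii), for every edge there is at
most one vertex adjacent to neither of its ends. For $k\le2$ these conditions leave
only the pentagon. A pentagon spans a $\PP^4$ by Lemma~\ref{l3.3},~(iii), and is
excluded by Proposition~\ref{p5.1}.

If $k\ge3$, then $(r,k)=(6,3)$, $(6,4)$ or $(7,4)$, because $r\le7$ and $rk$ is even.
The complementary graph is then a perfect matching or a union of cycles, on $6$ or
$7$ vertices. It contains two disjoint edges not joined by any edge. They give an
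induced cycle of length $4$ in the incidence graph, a contradiction.
\end{proof}

\begin{prop}
\label{p3.5}
If the pair $(X,\frac1n\MM)$ is not canonical, then the union of all maximal curves
is a center.
\end{prop}

\begin{proof}
By Lemma~\ref{l3.1} and Theorem~\ref{t2.2} maximal curves exist. A maximal curve of
degree at least $4$ would be invariant, since the total degree is at most~$7$. It is
excluded by Lemma~\ref{l3.3},~(iii), Proposition~\ref{p5.1} or
Proposition~\ref{p5.2}, according to the dimension of its span.

Suppose that there is a maximal twisted cubic. If it is unique, then
Lemma~\ref{l3.3},~(iv) gives an invariant line. If there are two, then by the same
lemma their union spans a~$\PP^4$. This contradicts Proposition~\ref{p5.1}.

Suppose that there is a maximal smooth conic~$C$. By Lemma~\ref{l3.3},~(iii), any
other maximal conic meets the plane $\langle C\rangle$ in a scheme of length at
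most~$1$. By Lemma~\ref{l3.3},~(ii) there is at most one such conic, and it
meets~$C$. The union of the two would be an invariant nodal curve spanning
a~$\PP^4$, contrary to Proposition~\ref{p5.1}. So $C$ is the only maximal conic.

By Lemma~\ref{l3.4} and $(*)$, every orbit of maximal lines is a pair of skew lines.
The union of two such orbits is also excluded by Lemma~\ref{l3.4}. So there is at
most one such pair~$L$. By Lemma~\ref{l3.3},~(v) and $(*)$ it has exactly two
transversals.

Finally, suppose that both $C$ and $L$ occur. By Lemma~\ref{l3.3},~(ii) one line of
$L$ meets~$C$, and hence so does the other. Then $C\cup L$ is an invariant nodal curve
of degree~$4$ spanning a $\PP^3$ or a~$\PP^4$. This contradicts
Lemma~\ref{l3.3},~(iii) or Proposition~\ref{p5.1}.
\end{proof}

\section{Involutions}
\label{s4}

Let $Z$ be a center. If $Z$ is a conic, let $Y\to X$ be its blowup, let $E$ be the
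exceptional divisor, and put $T:=0$. If $Z$ is a pair of lines, let $Y\to X$ be the
blowup of $Z$ followed by the blowup of the proper transforms of the two
transversals. In this case let $E$ and $T$ be the sums of the exceptional divisors
over $Z$ and over the transversals. By $(*)$ the group $G$ permutes the two
components of $E$ transitively, and likewise those of~$T$.

Put $A:=-K_Y=H-E-T$. The group $\Pic(Y)^G$ is generated by $A$, $E$ and~$T$. The
scheme $X\cap\langle Z\rangle$ is the conic or the quadrangle, and its ideal
generates $\mathscr O_Y(-E-T)$. (At a vertex of the quadrangle the ideal has the
form $(z,xy)$, and the two blowups make it principal.) So $|A|$ is base point free
and defines a morphism $\varphi$ resolving the projection from~$\langle Z\rangle$.
A general $S\in|A|$ maps isomorphically onto a smooth hyperplane section of~$X$. On
the K3 surface $S$ we have
\begin{equation}
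\label{eq4.1}
\begin{array}{ll}
A^2=2,\quad A\cdot E=4,\quad E^2=-2 & \text{for a conic},\\[2pt]
A^2=0,\quad A\cdot E=A\cdot T=2,\quad E^2=T^2=-4,\quad E\cdot T=4
& \text{for two lines}.
\end{array}
\end{equation}

For a conic, $\varphi\colon Y\to\PP^3$ is generically finite of degree~$2$. We let
$\tau_Z$ be its deck transformation and put $e:=4$. For a pair of lines, the generic
fiber of $\varphi\colon Y\to\PP^2$ is a curve of genus one, on which each of the
four exceptional divisors has degree~$1$. We let $\tau_Z$ be the involution of this
curve defined by the pencil~$|T|$, and put $e:=8$. In both cases $\tau_Z$ commutes
with~$G$.

\begin{lemma}
\label{l4.1}
Let $\MM\subset|nH|$ be an invariant mobile linear system with multiplicity $m$
along~$Z$.

{\rm(i)} If $\tau_Z$ is not biregular on~$X$, then the corresponding numbers $n'$,
$m'$ for the proper transform of $\MM$ under $\tau_Z$ satisfy
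\begin{equation}
\label{eq4.2}
n'=n+e(n-m),\qquad m'-n'=n-m.
\end{equation}

{\rm(ii)} If $m>n$, then $\tau_Z$ is not biregular on~$X$.
\end{lemma}

\begin{proof}
Write $\tau=\tau_Z$. Since $K_Y$ is $\varphi$-trivial, $\tau$ is an isomorphism in
codimension one on~$Y$ (see \cite[Theorem~3.52]{KM}). It preserves $S$ and is
biregular on it. So $\tau^*$ is an isometry of $\Pic(Y)^G$ for the
form~\eqref{eq4.1}, and it fixes $A$ and~$T$. These classes span a non-degenerate
sublattice of corank one. Therefore
$$
\tau^*E\sim E\qquad\text{or}\qquad\tau^*E\sim eA+2T-E.
$$
In the first case $\tau^*H\sim H$, and $\tau$ is biregular on~$X$. The proper
transform of $\MM$ on $Y$ has class
$$
M_Y\sim nA+(n-m)E+bT
$$
for some integer~$b$. So in the second case \eqref{eq4.2} holds. Applying it to
$|H|$, we see that $\tau$ is then not biregular. This proves~(i). To prove~(ii), we
assume that $m>n$ and show that $\tau^*E\not\sim E$.

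Let $Z$ be a conic. A curve $\gamma$ contracted by $\varphi$ satisfies
$E\cdot\gamma=H\cdot\gamma>0$, so $M_Y\cdot\gamma<0$. Since $\MM$ is mobile,
$\varphi$ contracts no divisor. Hence $E+\tau^*E$ is proportional to the pull-back of
the surface~$\varphi(E)$, and so to~$A$. Thus $\tau^*E\not\sim E$.

Let $Z$ be a pair of lines. Consider the elliptic fibration $\varphi|_S$, for which
the sides of the quadrangle are sections. The divisor $M_Y|_S$ is nef, because $S$
contains no base curve. Let $\Theta$ be a component of a fiber. We have
$(E+T)\cdot\Theta=H\cdot\Theta>0$, so $T\cdot\Theta=0$ would imply
$M_Y\cdot\Theta<0$. Hence every component of a fiber meets~$T$. A reducible fiber
therefore consists of two $(-2)$-curves of multiplicity one, each with
$(E-T)\cdot\Theta\in\{0,\pm1\}$. There are at most $12$ such fibers, since the Euler
number of $S$ is~$24$.

On the generic fiber $\tau^*E\sim2T-E$. If $\tau^*E\sim E$, then $2(E-T)|_S$ is
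linearly equivalent to a combination of components of fibers. Each reducible fiber
then contributes $0$ or $-\frac12$ to $(E-T)^2$, so $(E-T)^2\ge-6$. But
$(E-T)^2=-16$ by~\eqref{eq4.1}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t1.1} and~\ref{t1.4}]
Let $\chi\colon X\dashrightarrow V$ be a $G$-birational map to a $G$-Mori fiber
space, and let $\MM\subset|nH|$ be as in Theorem~\ref{t2.1}. If $\chi$ is not an
isomorphism, then Proposition~\ref{p3.5} gives a center $Z$ with $\mult_Z\MM>n$. By
Lemma~\ref{l4.1} the involution $\tau_Z$ is not biregular, and replacing $\chi$ by
$\chi\circ\tau_Z$ decreases~$n$. After finitely many steps we reach an isomorphism.
This proves Theorem~\ref{t1.1}. It also shows that $\Bir^G(X)$ is generated by
$\Aut^G(X)$ and the non-biregular involutions~$\tau_Z$. The group $\Aut^G(X)$
permutes these involutions by conjugation.

It remains to show that a non-empty reduced word in these involutions is not
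biregular. Let $\MM\subset|nH|$ be an invariant mobile system with $\mult_Z\MM>n$,
and let $Z'\ne Z$ be a center such that $\tau_{Z'}$ is not biregular. We claim that
$\mult_{Z'}\MM<n$. Indeed, by~\eqref{eq4.2} the components of $Z'$ are maximal for
the proper transform $\MM'$ of $|H|$ under~$\tau_{Z'}$. If $\mult_{Z'}\MM\ge n$, then
for $a\gg0$ the components of both $Z$ and $Z'$ are maximal for the system spanned by
$a\MM+\MM'$. This contradicts Proposition~\ref{p3.5}.

Now start with $|H|$ and apply the letters of a reduced word one at a time. By the
claim and~\eqref{eq4.2}, each letter $\tau_{Z'}$ strictly increases $n$ and makes the
components of $Z'$ maximal. So the word is not biregular.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1.2}]
A line defined over $\Bbbk$ has $\Bbbk$-points, so (i) follows from
Theorem~\ref{t1.1}, as does one implication of~(ii). Conversely, let $l$ be an
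invariant line. Send a general point $x$ to the unique quadric of the net containing
the plane $\langle l,x\rangle$. This is an equivariant rational map to $\PP^2$ whose
general fibers are rational curves~\cite{Be}. The relative equivariant minimal model
program turns it into a conic bundle.
\end{proof}

\section{Two results on curves}
\label{s5}

We keep the notation of~\S\,\ref{s3}. The proofs below use only~\S\,\ref{s2} and the
bound $7$ for the total degree of the maximal curves.

\begin{prop}
\label{p5.1}
Let $Z$ be an invariant union of maximal curves with $\deg Z\ge4$. Assume that $Z$ is
irreducible, or has at worst nodes, or consists of two twisted cubics. Then
$\dim\langle Z\rangle\ne4$.
\end{prop}

\begin{proof}
Assume the contrary. The hyperplane sections through $Z$ form a pencil. Its base
cycle is $\Gamma=Z+R$, where $R$ is invariant and effective, and $1\le\deg R\le4$.
The cycle $R$ may have common components with~$Z$. It is described by
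Lemma~\ref{l2.3}. Let $S$ be a general member of the pencil. We first find its
singularities.

Let $\Sigma$ be the set of points at which all members are singular, and let
$P\in\Sigma$. Then $\mult_P\Gamma\ge4$. We have $\mult_PR\le2$, and $\mult_PR\le1$ if
$\deg Z\ge5$. Also, $\deg Z\le6$. If $Z$ is irreducible, projection from $P$ gives
$\mult_PZ\le\deg Z-3$. So one of the following holds:

(a) $\deg Z=4$, the point $P$ is a node of~$Z$, and $\mult_PR=2$;

(b) $Z$ is an irreducible sextic, $\mult_PZ=3$, and $\mult_PR=1$.

\noindent
In case (b) the proper transform of $Z$ on the blowup of $P$ projects isomorphically
onto a twisted cubic. So it is smooth, and $\Sigma=\{P\}$.

In both cases $\mult_P\Gamma=4$. Hence the tangent cones at $P$ of the members form a
pencil of conics without fixed components. On the blowup of~$P$, the proper transform
of $\Gamma$ has multiplicity at most $3$ at every point over~$P$. So the proper
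transform of $S$ is smooth over~$P$, and its exceptional curve is a reduced conic. In
case (a) this conic is smooth, because the pencil of conics has at least two distinct
base points.

At a point outside $\Sigma$ at most one member is singular. So the remaining singular
points of $S$ are general points of multiple components $C$ of~$\Gamma$. We call them
\textit{moving}. The multiplicity $\mu$ of $C$ in $\Gamma$ is $2$ or~$3$. Near a
general point of $C$ the pencil is spanned by $y$ and $yh+uz^\mu$, where
$C=\{y=z=0\}$ and $u$ is a unit. Hence a moving point has the form $xy=z^\mu$, and
$\Gamma$ is given on $S$ by $y=0$. On the minimal resolution the pull-back of
$\Gamma$ is locally
\begin{equation}
\label{eq5.1}
2\tilde C+\Theta_1\quad(\mu=2),\qquad
3\tilde C+2\Theta_1+\Theta_2\quad(\mu=3),
\end{equation}
where the $\Theta_i$ are the exceptional curves and $\tilde C\cdot\Theta_1=1$. If $R$
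is reduced, then $\mu=2$ and $C\subset Z$. If $R=2B$, then $C\subset B$, and $\mu=3$
exactly when $C\subset Z$.

Thus the minimal resolution $\pi\colon\tilde S\to S$ is a K3 surface. Let $\Delta$ be
the reduced divisor $\pi^{-1}(Z)$. At every point of $Z$ the system $\MM$ has
multiplicity greater than~$n$. So $\frac1n\pi^*(M_1|_S)$ contains every component of
$\Delta$ with coefficient greater than~$1$. It follows that the effective divisor
$$
D:=\pi^*\Gamma-\Delta\sim\pi^*H-\Delta
$$
is big. We reach a contradiction by showing that the intersection form on its
components is negative semidefinite. By~\eqref{eq5.1}, these components are among the
proper transforms of the components of~$R$, the curves over~$\Sigma$, and, only if
$R=2B$, the curves $\Theta_1$ over the moving points.

Let $R=2B$, and let $C$ be a component of~$B$. The bundle
$\mathscr N_{C/X}^\vee(H)$ is globally generated of rank $2$ and degree
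$2+\deg C\le4$. The equation of $S$ gives a non-zero section of it, vanishing at the
singular points of $S$ on~$C$. So there are at most four such points. Each
contributes at most one curve to~$D$. Hence $D$ is supported on disjoint
subconfigurations of affine Dynkin diagrams of type~$\tilde D_4$, and the form is
negative semidefinite.

Let $R$ be reduced. If its proper transform is an irreducible curve of arithmetic
genus one, then $\Sigma=\varnothing$, and $D$ is supported on this curve, whose square
is zero. Otherwise all components of $D$ are $(-2)$-curves. Suppose that two
components of $R$ pass through a point of~$\Sigma$. The blowup lowers the length of
their intersection by one, and each of them meets the exceptional conic once. In
general, the exceptional conic over $P\in\Sigma$ has intersection number $\mult_PR$
with the proper transform of~$R$. It can be reducible only in case~(b), where $R$ is
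smooth. By Lemma~\ref{l2.3},~(ii), every component of $D$ therefore has intersection
number at most $2$ with the sum of the others. Again the form is negative
semidefinite.
\end{proof}

\begin{prop}
\label{p5.2}
A maximal curve $Z$ satisfies $\dim\langle Z\rangle\le4$.
\end{prop}

\begin{proof}
Put $d:=\deg Z\le7$ and $r:=\dim\langle Z\rangle$, and assume that $r\ge5$. Put
$k:=d-r+2$. By the theorem of Gruson, Lazarsfeld and Peskine~\cite{GLP}, the
homogeneous ideal of an integral curve of degree $d$ spanning $\PP^r$ is generated in
degrees at most~$k$. By Castelnuovo's bound, $p_a(Z)\le d-r=k-2$. Let $S\in|kH|$ be a
general surface through~$Z$. It contains no other base curve of~$\MM$. So the mobile
part of $\frac1n\MM|_S$ has class $H-xZ$ with $x>1$, and
\begin{equation}
\label{eq5.2}
0\le(H-xZ)^2=8k-2dx+x^2Z^2.
\end{equation}

Assume that $Z$ has planar singularities. Then $S$ is smooth by Lemma~\ref{l2.4}, and
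$Z^2=2p_a(Z)-2-(k-1)d<0$. So the right-hand side of~\eqref{eq5.2} is strictly less
than its value at $x=1$, which is at most $(10-d)k-d-6$. For
$$
(d,k)=(5,2),\ (6,2),\ (6,3),\ (7,3),\ (7,4)
$$
this number equals $-1$, $-4$, $0$, $-4$, $-1$, respectively. This is a contradiction.

Assume now that $Z$ has embedding dimension $3$ at a point~$P$, so that
$\mult_PZ\ge3$. Projecting from $P$ gives $d-3\ge r-1$. Hence $d=7$, $r=5$, $k=4$ and
$\mult_PZ=3$. Moreover, the proper transform $\tilde Z$ of $Z$ on the blowup of $P$
projects isomorphically onto a rational normal quartic. The plane $\PP(T_PX)$ meets
this quartic in a curvilinear scheme of length~$3$. So a general quadric through the
quartic cuts out a smooth conic on this plane. The cone over such a quadric contains
$Z$ and cuts out on $X$ a surface with an ordinary double point at~$P$. Therefore $S$
also has an ordinary double point at~$P$, and it is smooth elsewhere. We obtain
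$$
Z^2=\tilde Z^2+\tfrac92=-2-21+\tfrac92=-\tfrac{37}2.
$$
The right-hand side of~\eqref{eq5.2} is then less than $32-14-\frac{37}2<0$, a
contradiction.
\end{proof}

\end{document}
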